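\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bI}{\mathbf I}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\title[First integrals of spherical ball bearings]{Spherical ball bearings and the Chaplygin ball on a sphere -- a classification of first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J60, 37J30, 70E40, 70F25}
\keywords{Nonholonomic dynamics; rolling without slipping; polynomial first integrals; nonintegrability; Hamiltonization}

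\begin{document}

\begin{abstract}
We consider the spherical ball bearing, in which a sphere $\mathbf S$ turns about its centre on $n$ homogeneous balls that roll over a fixed concentric sphere. This system is known to have an invariant measure. We prove that it has an additional real-analytic first integral on its reduced phase space if and only if $n=1$ and two principal moments of inertia of $\mathbf S$ coincide. More generally, we find all $\eps$--modified L+R systems on $SO(3)$ that have an additional integral polynomial in the velocities, of any degree. In particular, the Chaplygin ball rolling over a sphere has an additional analytic integral only in the known cases. We also prove that the bearing with one ball is Hamiltonian after a change of time, for every ratio of the radii.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the first integrals of the \emph{spherical ball bearing}, introduced by Dragovi\'c, Gaji\'c and Jovanovi\'c in \cite{DGJ1}. The system consists of a fixed sphere $\mathbf S_0$ of radius $R$, of $n$ homogeneous balls of radius $r$ rolling on it, and of a sphere $\mathbf S$ of radius $R+2r$ which is concentric with $\mathbf S_0$ and rests on the balls. There is no slipping and no external force. The main theorem of \cite{DGJ1} gives an invariant measure for the reduced equations. The Euler--Jacobi theorem also requires first integrals beyond those that are always present, and their existence was left open there. We prove that an additional real-analytic integral on the reduced phase space exists if and only if $n=1$ and $\mathbf S$ is dynamically axially symmetric.

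Our second result strengthens the existence of the measure for $n=1$: the measure comes from a Poisson structure, for which the system is Hamiltonian in a new time.

The closest earlier work is the sequel \cite{DGJ2}. It allows other arrangements of the spheres, so that the kinematic parameter $\eps$ of the problem takes further values. It gives two integrable cases for $n=1$: the case $\eps=-1$, and the case of an axially symmetric $\mathbf S$. These extend the integrable cases of the Chaplygin ball on a sphere \cite{BF,BM2}, whose equations are those of the bearing with one ball without spin. The value $\eps=1$ gives Chaplygin's ball on a plane \cite{Ch} and, for general $n$, Fedorov's spherical support \cite{Fe}. Outside these cases, nonintegrability of the Chaplygin ball on a sphere has been observed numerically (see \cite{BFM}). We know of no earlier proof of this, and of no earlier result on the integrability of the bearing with $n\ge2$.

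In Section \ref{s2} we state the classification, Theorem \ref{main}, and deduce Theorems \ref{bearing} and \ref{one} on the bearing and on the Chaplygin ball. No parameter is assumed to be small or generic. Remark \ref{scope} says what is not covered. Section \ref{s3} gives the integrals in the exceptional cases.

In Section \ref{s4} we show that a polynomial integral extends to $SO(3,\C)$, away from a hypersurface, with finitely many branches. In Section \ref{s5} we restrict it to complex motions with isotropic momentum and zero energy, which can be found explicitly. A count of zeros excludes small $|\eps|$, and the first variation in the energy excludes large $|\eps|$. One degenerate case is settled in Section \ref{s6}. The use of isotropic directions goes back to Birkhoff and Kolokol'tsov \cite{Ko}, and the use of branching along complex solutions to Ziglin \cite{Zi}. The Poisson structure is given in Section \ref{s7}.

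\section{The reduced system and its first integrals}\label{s2}

We work in the frame attached to $\mathbf S$. Let $\Omega$ and $I$ be the angular velocity and the inertia operator of $\mathbf S$. Let $\Gamma_i$ be the unit vector pointing to the $i$-th ball, which has mass $m_i$ and moment of inertia $I_i$. Its spin $c_i$, the component of its angular velocity along $\Gamma_i$, is conserved. By \cite[Theorem 4.1]{DGJ1}, the reduced equations are
\begin{equation}\label{orig}
\begin{gathered}
\frac{d}{dt}(M+N)=(M+N)\times\Omega,\qquad \dot\Gamma_i=\eps\,\Gamma_i\times\Omega,\qquad \dot c_i=0,\\
M=I\Omega+\sum_i D_i\big(\Omega-\langle\Gamma_i,\Omega\rangle\Gamma_i\big),\qquad N=\delta\sum_i I_ic_i\Gamma_i,
\end{gathered}
\end{equation}
where
\[
\eps=\frac{R}{2R+2r}\in\Big(0,\frac12\Big),\qquad \delta=\frac{R+2r}{2r},\qquad D_i=\delta^2(I_i+m_ir^2).
\]
The reduced phase space $\mathcal M$ is the open part of $\R^3\times\R^n\times(S^2)^n\{\Omega,c,\Gamma_i\}$ on which the balls do not touch each other. The \emph{standard integrals} are
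\[
F_1=\tfrac12\langle M,\Omega\rangle,\qquad F_2=\langle M+N,M+N\rangle,\qquad c_i,\qquad \langle\Gamma_i,\Gamma_j\rangle .
\]

The vectors $\Gamma_i$ move as a rigid configuration, which we call the \emph{cage}. Write $\Gamma_i=h^{-1}\Gamma_i^0$ with $h\in SO(3)$ and constant $\Gamma_i^0$, and put $J=\sum D_i(\bE-\Gamma_i^0\otimes\Gamma_i^0)$, where $\bE$ is the identity. With $\hat\Omega v=\Omega\times v$, the equations become
\begin{equation}\label{sys}
\begin{gathered}
\frac{d}{dt}(M+N)=(M+N)\times\Omega,\qquad \dot h=\eps h\hat\Omega,\\
M=\bI\Omega,\qquad \bI=I+J_h,\qquad J_h=h^{-1}Jh,\qquad N=h^{-1}N^0,
\end{gathered}
\end{equation}
with a constant vector $N^0$ that is linear in $c$. For $N=0$ this is the $\eps$--modified L+R system of \cite{Jo} on $SO(3)$.

We study \eqref{sys} for every real $\eps\ne0$ and all real symmetric $I$, $J$ whose eigenvalues $A_i$, $B_j$ satisfy
\begin{equation}\label{pos}
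A_i+B_j>0,\qquad i,j=1,2,3.
\end{equation}
This means that $\bI$ is always positive definite. We take $I$ diagonal and put $\kappa=1/\eps$. A symmetric operator is \emph{triaxial}, \emph{axisymmetric} or \emph{scalar} if it has three, two or one distinct eigenvalues, respectively.

A \emph{polynomial integral} is a first integral on $\R^3\times W$, with $W\subset SO(3)$ open and connected, which is polynomial in $\Omega$ with $C^\infty$ coefficients. It is \emph{additional} if it is not a polynomial in $F_1$, $F_2$.

\begin{thm}\label{main}
For $N=0$, the system \eqref{sys} has an additional polynomial integral if and only if one of the following conditions holds:
\begin{itemize}
\item[(i)] $\eps=1$;
\item[(ii)] neither $I$ nor $J$ is triaxial;
\item[(iii)] $J$ is axisymmetric and $\eps=-1$;
\item[(iii$'$)] $I$ is axisymmetric and $\eps=1/2$;
\item[(iv)] $J$ is scalar and $\eps$ is an odd integer;
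\item[(iv$'$)] $I$ is scalar and $\eps/(\eps-1)$ is an odd integer.
\end{itemize}
In these cases the integral can be chosen analytic on $\R^3\times SO(3)$.
\end{thm}

The primed cases reflect a \emph{duality}. For $N=0$ we have
\begin{equation}\label{cage}
\frac{d}{dt}(hM)=(1-\eps)\,h(M\times\Omega).
\end{equation}
Hence, for $\eps\ne1$, the variables $hM$, $h\Omega$, $h^{-1}$ and the time $(1-\eps)t$ give a system of the same form, with
\begin{equation}\label{dual}
I\leftrightarrow J,\qquad \eps\mapsto\frac{\eps}{\eps-1},\qquad \kappa\mapsto1-\kappa .
\end{equation}

Theorem \ref{main} is proved in Sections \ref{s3}--\ref{s6}. We first derive its consequences.

\begin{lem}\label{spin}
Suppose that \eqref{sys} with $N=0$ has no additional polynomial integral. Then it has none for any $N^0$. Moreover, if $F(\Omega,c,h)$ is a first integral analytic near a point $(0,0,h_0)$, then $dF$ lies in the span of $dF_1,dF_2,dc_1,\dots,dc_n$ near that point.
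\end{lem}

\begin{proof}
In a polynomial integral, the part of highest degree in $\Omega$ is an integral of the system with $N=0$. So it is also the highest part of a polynomial in $F_1,F_2$. We subtract this polynomial and use induction on the degree. The same argument applies with coefficients polynomial in $c$.

The vector field raises the degree in $(\Omega,c)$ by exactly one. Thus each homogeneous term of the Taylor series of $F$ in $(\Omega,c)$ is an integral, and so is a polynomial in $F_1,F_2,c$. It remains to differentiate the series.
\end{proof}

\begin{thm}\label{bearing}
Consider the spherical ball bearing with arbitrary radii, masses and number of balls.
\begin{itemize}
\item[(a)] It has a real-analytic first integral on $\mathcal M$ that is functionally independent of the standard ones if and only if $n=1$ and $I$ is not triaxial.
\item[(b)] Fix any cage. If $I$ or $J$ is triaxial, there is no additional polynomial integral for any value of $c$. Otherwise there is one for $c=0$.
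\end{itemize}
\end{thm}

\begin{thm}\label{one}
Let $n=1$, $D_1>0$ and $\eps\ne0$ in \eqref{orig}. A real-analytic first integral on $\mathcal M$ that is functionally independent of the standard ones exists if and only if $\eps=\pm1$ or $I$ is not triaxial. The same holds on the level $c_1=0$, that is, for the Chaplygin ball rolling over a sphere.
\end{thm}

\begin{proof}[Proof of Theorems \ref{bearing} and \ref{one}]
For $0<\eps<1/2$ we have $-1<\eps/(\eps-1)<0$, so only case (ii) of Theorem \ref{main} can occur. With Lemma \ref{spin}, this proves (b).

For $n=1$ the operator $J$ is axisymmetric. Nonexistence in Theorem \ref{one} then follows from Theorem \ref{main} and Lemma \ref{spin}, applied to the pull-back of the integral to $\R^3\times SO(3)$. The integrals in the other cases are those of \cite{DGJ2}, and are given in Section \ref{s3}.

Let $n\ge2$. The operator $J$ is triaxial when $\Gamma_2=\dots=\Gamma_n$ is neither parallel nor orthogonal to $\Gamma_1$. By analyticity it is triaxial on an open dense subset of $(S^2)^n$. Near a generic point, the level sets of the functions $\langle\Gamma_i,\Gamma_j\rangle$ are the $SO(3)$--orbits. Lemma \ref{spin} on each such orbit, followed by analytic continuation, gives (a).
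\end{proof}

\begin{remark}\label{scope}
On a single level $c\neq0$ we exclude polynomial integrals, but not all analytic ones: Lemma \ref{spin} uses analyticity at $\Omega=0$, $c=0$. We do not determine in general which of the exceptional integrals persist for $N\ne0$. Nor do we prove chaotic behaviour. For instance, when $J$ is scalar and $N=0$, the system is the Euler top together with a linear equation for $h$, although it has no additional polynomial integral for triaxial $I$ and most $\eps$.
\end{remark}

\section{The cases with an additional integral}\label{s3}

By \eqref{dual}, it suffices to treat (i)--(iv). In each case we give a nonzero integral of odd degree, which is therefore additional. In (ii) and (iii) we allow $N=d\,\Gamma$, where $d$ is constant and $\Gamma=h^{-1}\Gamma^0$ is a unit vector along an axis of symmetry of $J_h$. We put $K=M+N$.

\smallskip
\noindent\emph{Case} (i). The vector $hK$ is constant. For $n=1$ this gives $\langle K,\Gamma_1\rangle$.

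\smallskip
\noindent\emph{Case} (ii). We follow \cite{BM2,DGJ2}. Write $\bI=C_0\bE+\alpha\,e\otimes e+\beta\,\Gamma\otimes\Gamma$ with a constant unit vector $e$, and put $x=\langle e,\Gamma\rangle$. Then
\[
\frac{d}{dt}\langle K,e\rangle=\kappa\big(\beta\langle\Omega,\Gamma\rangle+d\big)\dot x,\qquad
\frac{d}{dt}\langle K,\Gamma\rangle=(1-\kappa)\alpha\langle\Omega,e\rangle\dot x .
\]
The pair $\langle M,e\rangle,\langle M,\Gamma\rangle$ is obtained from $\langle\Omega,e\rangle,\langle\Omega,\Gamma\rangle$ by a matrix with determinant $(C_0+\alpha)(C_0+\beta)-\alpha\beta x^2$. By \eqref{pos}, this is positive on $[-1,1]$. So $(\langle K,e\rangle,\langle K,\Gamma\rangle,d)$ satisfies a linear differential equation in $x$ with coefficients analytic on $[-1,1]$. Its fundamental matrix gives, besides $d$, two integrals linear in $(\Omega,d)$, whose $\Omega$--gradients are independent for $x^2\neq1$. These gradients cannot both lie in the span of $\bI\Omega$ and $\bI K$ for all $\Omega$. So at least one of the two integrals is functionally independent of $F_1,F_2,d$.

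\smallskip
\noindent\emph{Case} (iii). Write $\bI=a-D\,\Gamma\otimes\Gamma$ with a constant operator $a$. By \cite{BF,DGJ2}, the function $\langle(\tr a-2a)K,\Gamma\rangle$ is an integral. This is a polynomial identity in the parameters, so the sign of $D$ is irrelevant.

\smallskip
\noindent\emph{Case} (iv). This case is known (see \cite{FMP} and the references there), and we include a short proof. Absorb $J$ into $I$, which we may assume triaxial. Then
\begin{equation}\label{euler}
\dot\Omega_1=C_1\Omega_2\Omega_3,\quad C_1=\frac{A_2-A_3}{A_1}\quad(\text{cyclically}),\qquad C_1+C_2+C_3=-C_1C_2C_3 .
\end{equation}
Put $s=\Omega_1^2/C_1$. The matrix $S=\diag(s-\Omega_j^2/C_j)$ is constant along the motion. The vector with components $P_j=\Omega_j\phi_j(s)$ satisfies $\dot P=\eps P\times\Omega$ provided that
\[
\phi+2(s-S)\phi'=\eps T\phi,\qquad (T\phi)_1=(\phi_2-\phi_3)/C_1\quad(\text{cyclically}).
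\]
By \eqref{euler}, $T$ has the eigenvalues $0,\pm1$. For $|\eps|=2m+1$ take $\phi=\sum_{l=0}^m\phi^{(l)}s^l$, where $\phi^{(m)}\ne0$ lies in the kernel of $2m+1-\eps T$ and
\[
\phi^{(l)}=2(l+1)(2l+1-\eps T)^{-1}S\phi^{(l+1)},\qquad l<m.
\]
Then $P$ is a nonzero homogeneous polynomial of degree $|\eps|$ in $\Omega$, and $hP$ is constant.

\section{Analytic continuation of polynomial integrals}\label{s4}

In Sections \ref{s4}--\ref{s6}, $N=0$ and $I$ is triaxial. The homogeneous parts of a polynomial integral are integrals, so we consider only homogeneous ones. We extend $\langle\cdot,\cdot\rangle$ bilinearly to $\C^3$. For a symmetric operator $S$ we write $S(v,v')=\langle Sv,v'\rangle$, and $S^*$ is its adjugate. Put
\[
X=SO(3,\C),\qquad X^\circ=\{h\in X:\det\bI\ne0\},\qquad \mathcal C=\{M\in\C^3\setminus0:\langle M,M\rangle=0\}.
\]
The directions in $\mathcal C$ form a conic $\PP^1$. On this conic consider the functions
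\begin{equation}\label{xi}
\xi=-\frac{I^*(M,M)}{I(M,M)},\qquad \eta=-\frac{J^*(M,M)}{J(M,M)},
\end{equation}
the second one for nonscalar $J$. In the variables $M_j^2$ the conic becomes a line, on which $\xi$ is a projective coordinate. Thus $\xi$ has degree four, its poles are the zeros of $I(M,M)$, and its critical values, attained where $M_j=0$, are $A_1,A_2,A_3$. The same holds for $\eta$ and $B_1,B_2,B_3$ if $J$ is triaxial.

The first lemma is the usual prolongation argument for Killing tensors (see, e.g., \cite{KM}).

\begin{lem}\label{cont}
The coefficients of a polynomial integral are real-analytic, and they continue holomorphically along every path in $X^\circ$.
\end{lem}

\begin{proof}
Let $F$ have degree $k$. Take local coordinates $x_j$ and the velocities $v_j=\dot x_j$. The equation $\dot F=0$ expresses $\sum v_j\,\partial F/\partial x_j$ linearly through the coefficients of $F$, holomorphically on $X^\circ$. Differentiate it $k$ times in $x$. The derivatives of order $k+1$ then enter through the operator $\sum v_j\,\partial/\partial\zeta_j$, acting on polynomials of bidegree $(k+1,k)$ in $(\zeta,v)$. This is the raising operator of a finite-dimensional $sl_2$--module on a space of weight $-1$, so it is injective. Hence the derivatives of order $k+1$ are linear functions of the $k$--jet, with holomorphic coefficients. The $k$--jet therefore satisfies a linear ordinary differential equation along every path, and both claims follow.
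\end{proof}

We use two classical results. By Zariski's theorem, the complement of a projective hypersurface has the same fundamental group as its section by a generic plane \cite[Chapter 4]{Di}. By the theorem of Fulton and Deligne, the complement of a nodal curve in $\PP^2$ has abelian fundamental group \cite{Fu,De}.

\begin{lem}\label{pi1}
If $J$ is not scalar, then the divisor $\det\bI=0$ is reduced and $\pi_1(X^\circ)$ is abelian.
\end{lem}

\begin{proof}
Let $J$ be triaxial. We have $X=PGL_2(\C)=\PP^3\setminus Q$, where $Q\cong\PP^1\times\PP^1$ is the quadric of singular matrices. Here $h=\mathsf R/\mathsf Q$, where $\mathsf Q$ is the quadratic form defining $Q$ and the entries of $\mathsf R$ are quadratic forms. On $Q$ we have $\mathsf R=m'\otimes m$ with $m,m'\in\mathcal C$. Since
\[
\det\bI=\det I+\det J+\tr(I^*h^TJh)+\tr(Ih^TJ^*h),
\]
the equation $\mathsf Q^2\det\bI=0$ defines a quartic surface. It cuts $Q$ in the curve
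\[
I^*(m,m)J(m',m')+I(m,m)J^*(m',m')=0,\qquad\text{that is,}\qquad \xi(m)=-\eta(m').
\]
By \eqref{pos}, the maps $\xi$ and $-\eta$ have no common critical value, so this curve is smooth as a scheme. Thus the quartic is smooth along $Q$ and transversal to $Q$. Its singular set is projective and misses $Q$, so it is finite. A generic plane section of the union of the two surfaces is therefore nodal, and the two theorems apply.

Let $J$ be axisymmetric. Write $\bI=a-D\,\Gamma\otimes\Gamma$, where $\Gamma=h^{-1}\Gamma^0$, $a=I+B_\perp\bE$ and $D=B_\perp-B_\parallel\ne0$, with $B_\perp$ the double eigenvalue of $J$ and $B_\parallel$ the simple one. Then
\[
\det\bI=\det a\,\sum_{j}\frac{A_j+B_\parallel}{A_j+B_\perp}\,\Gamma_j^2 ,
\]
where $\Gamma_j$ now denote the components of $\Gamma$. The three coefficients are nonzero and distinct. So this form and $\langle\Gamma,\Gamma\rangle$ define two smooth transversal conics in $\PP^2$. Their complement is doubly covered by the complement $\Sigma^\circ$ of the curve $\det\bI=0$ in the complex sphere $\langle\Gamma,\Gamma\rangle=1$. Hence $\pi_1(\Sigma^\circ)$ is abelian. It is even cyclic, because the sphere is simply connected and the curve is irreducible. Finally, $X^\circ\to\Sigma^\circ$ is a principal $\C^*$--bundle. So $\pi_1(X^\circ)$ is a central extension of a cyclic group, and is abelian.
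\end{proof}

\begin{prop}\label{finite}
A polynomial integral has finitely many branches on $X^\circ$.
\end{prop}

\begin{proof}
If $J$ is scalar, then $X^\circ=X$ and $\pi_1(X)=\Z/2$. Otherwise, by Lemma \ref{pi1}, a subgroup of index two in the abelian group $\pi_1(X^\circ)$ is generated by finitely many meridians of the divisor. It suffices to show that the square of a meridian fixes every branch.

Near a point of the divisor with $d(\det\bI)\ne0$, choose a holomorphic $\bI$--orthogonal basis $e_1,e_2,e_3$ with $\bI(e_1,e_1)=\bI(e_2,e_2)=1$. Then $\Delta=\bI(e_3,e_3)$ is a local equation of the divisor. Let $\partial_v$ be the derivative along $\dot h=\eps h\hat v$. Since $\partial_v\bI=\eps[J_h,\hat v]$, we have $(\partial_v\bI)(v,v)=0$. Also $\bI e_3=0$ on the divisor. Hence $\partial_{e_3}\Delta$ is divisible by $\Delta$, and $\partial_{e_1}\Delta$, $\partial_{e_2}\Delta$ do not both vanish.

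Pass to the double cover $u^2=\Delta$, and put
\[
\Omega=\omega_1e_1+\omega_2e_2+u^{-1}\omega_3e_3,\qquad\text{so that}\qquad 2F_1=\omega_1^2+\omega_2^2+\omega_3^2 .
\]
Both $M$ and $u\Omega$ are holomorphic in the new variables. Let a prime denote $u\,d/dt$. Then $h'$, $M'=M\times u\Omega$ and $u'=\frac12\partial_\Omega\Delta$ are holomorphic. So are $\omega_1'$ and $\omega_2'$, because $\omega_j=\langle M,e_j\rangle$ for $j=1,2$. By conservation of $F_1$, so is $\omega_3'$ where $\omega_3\ne0$.

Choose a point with $u=0$, $\omega_3\neq0$ and $u'\ne0$. Near it $u$ is a coordinate on the trajectories. A small circle $|u|=\mathrm{const}$ on a trajectory projects to the square of a meridian. An integral is constant on this trajectory and on all nearby ones, so its germ returns to itself after continuation along the circle.
\end{proof}

\section{The motion with isotropic momentum}\label{s5}

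In this section $J$ is not scalar. We use $M$ in place of $\Omega$ as a variable, and consider the invariant sets
\[
Z=X^\circ\times\mathcal C,\qquad Y=\{H=0\}\subset Z,\qquad\text{where}\quad H=2F_1=\langle\bI^{-1}M,M\rangle .
\]
A nonzero holomorphic function on $\mathcal C$, homogeneous of degree $k$, is a section of $\mathcal O(2k)$ on $\PP^1$. So $k\ge0$, and it has $2k$ zeros on $\PP^1$.

\subsection{Coordinates}
For $M\in\mathcal C$, the unit vectors $e$ with $M\times e=iM$ are orthogonal to $M$ and form a line $\{e+bM\}$. The group $X$ acts simply transitively on the pairs $(M,e)$. Each pair determines a vector $f\in\mathcal C$ with $\langle M,f\rangle=1$ and $\langle e,f\rangle=0$, and $M\times f=-ie$. The vector belonging to $e'=e+bM$ is $f'=f-be-\frac12b^2M$. For any choice of $e$,
\begin{equation}\label{gram}
\mathcal G:=\bI(M,M)\bI(e,e)-\bI(M,e)^2=-\bI^*(M,M)=-H\det\bI .
\end{equation}

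Let $z,w\in\PP^1$ be the directions of $M$ and $hM$. With local representatives $m(z)$, $m'(w)$, write
\[
M=\mu\,m(z),\qquad hM=\nu\,m'(w).
\]
Choose $e$ depending only on $z$, and $e'=e+bM$ with $he'$ depending only on $w$. Then $z,w,\mu,\nu,b$, with $\mu\nu\ne0$, are coordinates on $X\times\mathcal C$. By a \emph{fibre} we mean a set on which $z$ and $w$ are fixed. Put
\[
p=I(M,M),\qquad q=J_h(M,M).
\]
When $p\neq0$ we choose $e$ so that $I(M,e)=0$, and normalize $m$ so that $p=\mu^2$. When $q\ne0$ we choose $e'$ so that $J_h(M,e')=0$, and normalize $m'$ so that $q=-\nu^2$. Expansion in the two frames gives
\begin{equation}\label{frame}
\begin{aligned}
IM&=\tfrac12(\tr I-\xi)M+pf,& Ie&=\xi e+\frac{\alpha}{\mu}M,\\
J_hM&=\tfrac12(\tr J-\eta)M+qf',& J_he'&=\eta e'+\frac{\beta}{\nu}M .
\end{aligned}
\end{equation}
Here $\xi=\xi(z)$ and $\eta=\eta(w)$ are the functions \eqref{xi}, and $\alpha=\alpha(z)$, $\beta=\beta(w)$. If $\alpha=0$, then $\xi$ is one of the $A_j$. If $\beta=0$, then $\eta$ is one of the $B_j$. For axisymmetric $J$ we have $\beta\equiv0$ and $\eta\equiv B_\perp$. Set
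\[
\sigma=\xi+\eta,\qquad U=\tr I-2\xi+\eta,\qquad V=\tr J-2\eta+\xi .
\]
For $pq\ne0$ we obtain $\mathcal G=(p+q)\sigma+pqb^2$. If also $\sigma\ne0$, the set $\mathcal G=0$ in a fibre is, up to the scaling of $M$, a smooth conic:
\begin{equation}\label{conic}
\nu=\mu\cos\vartheta,\qquad b=\frac{\sqrt\sigma}{\mu}\tan\vartheta,\qquad \vartheta\in\C/2\pi\Z,\quad\cos\vartheta\neq0 .
\end{equation}

Suppose that $\mathcal G=0$ and $p+q\ne0$. The kernel of the form $\bI$ on $M^\perp$ is spanned by $\Omega_0=e+\frac{bq}{p+q}M$. From \eqref{frame},
\begin{equation}\label{K}
\bI\Omega_0=\mathcal KM,\qquad \mathcal K=\frac\alpha\mu+\frac\beta\nu+\frac{b(qU-pV)}{2(p+q)},\qquad \det\bI=(p+q)\mathcal K^2 .
\end{equation}
The last identity is the Gram determinant in the basis $M,\Omega_0,f$. On the conic \eqref{conic},
\begin{equation}\label{Kt}
\mu\mathcal K=\alpha+\frac{\beta}{\cos\vartheta}-\frac{\sqrt\sigma}{2}\cot\vartheta\,\Big(U+\frac{V}{\cos^2\vartheta}\Big).
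\end{equation}

\begin{lem}\label{Y}
{\rm(a)} The hypersurface $Y$ is irreducible, and $H$ vanishes on it to first order.

{\rm(b)} For generic $w$ and every $z_0$, there is a point of $Y$ over $(z_0,w)$. Every neighbourhood of this point in $Y$ meets the fibres over $(z,w)$ for all $z$ sufficiently close to $z_0$.
\end{lem}

\begin{proof}
For $q\ne0$ we have
\begin{equation}\label{Gq}
\mathcal G=q\big(I(e',e')+\eta\big)+p\eta-I^*(M,M).
\end{equation}
This depends on $b$, because $p=I(M,e)=0$ would make $M$ an isotropic eigenvector of the triaxial operator $I$. So $\mathcal G$ does not vanish identically on such a fibre. The condition $q=0$ holds for finitely many $w$. For these $w$ and $p\ne0$ we have $\mathcal G=p\,(J_h(e,e)+\xi)-J_h^*(M,M)$. This is not identically zero, since $M$ can be varied with $hM$ and $he$ fixed. Hence no component of $\{\mathcal G=0\}$ lies over a curve in $\PP^1\times\PP^1$. Its generic fibre is the reduced irreducible conic \eqref{conic}. This proves (a), once we know that $Y$ is not empty.

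For (b), take $w$ with $q\neq0$, and with $\beta\ne0$ if $J$ is triaxial. We must find a point over $(z_0,w)$ with $\mathcal G=0$ and $\det\bI\ne0$. The last assertion then follows from Hurwitz's theorem, since $\mathcal G\not\equiv0$ on the fibre.

Let $p\ne0$ and $\sigma\ne0$. If \eqref{Kt} vanishes identically, then $\alpha=\beta=V=0$. So $J$ is axisymmetric and $V=A_j+B_\parallel$ for some $j$, which contradicts \eqref{pos}.

Let $p\neq0$ and $\sigma=0$. Then $\mathcal G=0$ at $b=0$, and there $\mathcal K=\alpha/\mu+\beta/\nu$. If $\alpha=\beta=0$, then $\sigma=A_i+B_j$ for some $i,j$, which again contradicts \eqref{pos}.

Let $p=0$. Fix $M$ and put $p_1=I(M,e)\neq0$. By \eqref{Gq}, $\mathcal G=0$ means $q\,(I(e,e)+2bp_1+\eta)=p_1^2$. As $b\to\infty$, we get $p_1/q=2b+O(1)$ and $1/\nu=O(|b|^{1/2})$. The kernel of $\bI$ on $M^\perp$ is spanned by
\[
\Omega_0=e'-\frac{p_1}{q}M=e-(b+O(1))M .
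\]
As before $\det\bI=q\mathcal K^2$, where $\mathcal K=\bI(\Omega_0,f')=\frac12p_1b^2+O(b)$. This is nonzero for large $b$.
\end{proof}

Let $pq\ne0$ and $\lambda=\langle\Omega,e\rangle$. On $Z$ we have
\[
M\times\Omega=i(\lambda M-He)=i\big((\lambda+bH)M-He'\big).
\]
Using \eqref{cage}, \eqref{frame} and $I^*(M,e)=\langle IM,Ie\rangle=p\alpha/\mu$, we find
\begin{equation}\label{flow}
\dot\mu=i\lambda\mu,\qquad \dot\nu=i(1-\eps)(\lambda+bH)\nu,\qquad \dot\xi=\frac{2i\alpha H}{\mu},\qquad \dot w=\frac{\beta_1H}{\nu},
\end{equation}
where $\beta_1$ is a function of $w$. Thus the motion on $Y$ is along the fibres. On the conic \eqref{conic}, $\Omega=\Omega_0/\mathcal K$, and so
\begin{equation}\label{theta}
\lambda=1/\mathcal K,\qquad \dot\vartheta=i\eps\lambda\cot\vartheta .
\end{equation}

\subsection{The obstruction}
We need one elementary fact.

\begin{lem}\label{ode}
Let $0<|\kappa|<1$. If the equation $(1+t^2)\psi'-2\kappa t\psi=f_0+f_2t^2$ has a single-valued holomorphic solution outside a finite subset of $\C$, then $f_2=(1-2\kappa)f_0$.
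\end{lem}

\begin{proof}
The solutions are $(1+t^2)^\kappa\int(f_0+f_2t^2)(1+t^2)^{-\kappa-1}dt$. They can be singular only at $\pm i$ and $\infty$. In sectors they are $o(|t\mp i|^{-1})$ at $\pm i$, since $\kappa>-1$, and $o(|t|^2)$ at infinity, since $\kappa<1$. So a single-valued solution is a polynomial of degree at most one. Substitution gives the claim.
\end{proof}

\begin{prop}\label{key}
Let $G$ be a holomorphic first integral on $Z$, homogeneous in $M$ of degree $k\geq1$, with $G|_Y\not\equiv0$. Then either $\eps=1$, or $\eps=-1$ and $J$ is axisymmetric.
\end{prop}

\begin{proof}
Assume that $\kappa\ne1$.

\smallskip
\emph{Step 1: $\kappa<1$.} By \eqref{flow}, the expression $\mu^{k(1-\kappa)}\nu^{k\kappa}$ is constant along the motion on $Y$. On a generic fibre of $Y$ it equals $\mu^k\cos^{k\kappa}\vartheta$, and $\vartheta$ ranges over a cylinder with finitely many points removed. By \eqref{theta} and homogeneity, $G$ is a constant multiple of it there. Since $G$ is single-valued around $\vartheta=\pi/2$, we have $k\kappa\in\Z$. Therefore
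\begin{equation}\label{g}
G|_Y=g(M,hM),
\end{equation}
where $g\not\equiv0$ is holomorphic on $\mathcal C\times\mathcal C$ over generic $(z,w)$, and is homogeneous of bidegree $(k(1-\kappa),k\kappa)$. By Lemma \ref{Y}(b), for generic $M'$ the function $g(\cdot,M')$ is locally bounded. Hence it is holomorphic on all of $\mathcal C$. Its degree $k(1-\kappa)$ is thus nonnegative.

\smallskip
\emph{Step 2: $\kappa>0$ if $J$ is triaxial, and $\kappa\ge-1$ if $J$ is axisymmetric.} The first claim is Step 1 for the dual system \eqref{dual}.

Let $J$ be axisymmetric, with the notation of Lemma \ref{pi1}. Left multiplication of $h$ by a rotation commuting with $J$ is a symmetry of the system. Some Fourier component $G_j$ of $G$ with respect to the rotations about $\Gamma^0$ does not vanish identically on $Y$. Let $\varsigma$ be a half-turn reversing $\Gamma^0$. The integral $G_j(h,M)G_j(\varsigma h,M)$ is invariant under the rotations about $\Gamma^0$. It is nonzero on $Y$, because $Y$ is irreducible. So we may assume that $G$ is a function of $\Gamma$ and $M$ only. Then \eqref{g} reads
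\[
G|_Y=g_0(M)\,\chi^{k\kappa},\qquad \chi=\langle M,\Gamma\rangle,
\]
where $g_0\not\equiv0$ is holomorphic on $\mathcal C$ and of degree $k(1-\kappa)$.

By \eqref{pos}, the equation $\xi(z)=-B_\parallel$ has four simple roots. Let $z_0$ be one of them. For $z$ near $z_0$ take $M=m(z)$ and $\Gamma=\tau M+\sqrt{1-2\tau\chi}\,e+\chi f$. Then
\[
\mathcal G=p(\xi+B_\parallel)+2Dp\tau\chi-D(\xi+B_\perp)\chi^2 .
\]
At $z=z_0$, $\chi=0$, the function $\det\bI=\det a-Da^*(\Gamma,\Gamma)$ is a quadratic polynomial in $\tau$ with leading coefficient $D^2p\ne0$. Fix $\tau\ne0$ at which it does not vanish. The equation $\mathcal G=0$ then defines a curve $\chi=\chi(z)$ in $Y$, and $\chi(z)$ has a simple zero at $z_0$. Since $G$ is bounded on this curve, $g_0$ vanishes at $z_0$ to order at least $-k\kappa$. Counting zeros, we get $-4k\kappa\le2k(1-\kappa)$, that is, $\kappa\ge-1$.

\smallskip
\emph{Step 3: the range $0<|\kappa|<1$ is impossible.} Near a generic $(z,w)$ we have $\alpha\sigma\ne0$, and $\xi$ is a local coordinate in place of $z$. On the part of $Z$ over such a neighbourhood put
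\[
G_0=g(M,hM)=\Phi(\xi,w)\,\mu^{k(1-\kappa)}\nu^{k\kappa}.
\]
By Lemma \ref{Y}(a), $G=G_0+HG_1$, with $G_1$ holomorphic and of degree $k-2$. On the conic \eqref{conic} we can write
\[
G_1=\mu^{k(1-\kappa)-2}\nu^{k\kappa}\phi(\vartheta),
\]
where $\phi$ is single-valued and holomorphic on $\C/2\pi\Z$ outside a finite set. Since $\dot G=\dot H=0$, we have $\dot G_1=-\dot G_0/H$. By \eqref{flow} and \eqref{theta}, on the conic this is the equation
\begin{equation}\label{var}
\eps\big(\phi'-2\kappa\phi\tan\vartheta\big)=-\mu\mathcal K\tan\vartheta\,\Big(2\alpha\Phi_\xi-\frac{i\beta_1\Phi_w}{\cos\vartheta}+k(\kappa-1)\sqrt\sigma\,\Phi\tan\vartheta\Big).
\end{equation}
The operator on the left commutes with $\vartheta\mapsto\vartheta+\pi$ and anticommutes with $\vartheta\mapsto-\vartheta$. Let $\psi$ be the odd $\pi$--periodic part of $\phi$, considered as a function of $t=\tan\vartheta$. Insert \eqref{Kt} in \eqref{var} and take the even $\pi$--periodic part. All terms with $\beta$ or $\beta_1$ drop out, and we obtain
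\[
\eps\big((1+t^2)\psi'-2\kappa t\psi\big)=\alpha\sqrt\sigma\,\Big(\Phi_\xi\,(U+V+Vt^2)+k(1-\kappa)\Phi\,t^2\Big).
\]
Lemma \ref{ode} now gives
\[
L\,\Phi_\xi+k(1-\kappa)\Phi=0,\qquad L=(2\kappa-1)U+2\kappa V .
\]
Here $L$ is $2(1-\kappa)\xi$ plus a function of $w$. Hence $\Phi^2L^k$ does not depend on $z$.

Fix a generic $w$. By Step 1, $\Phi^2=g^2\,p^{-k(1-\kappa)}(-q)^{-k\kappa}$ is a nonzero rational function of $z$, finite wherever $p\ne0$. But $L$ has a zero at a finite value of $\xi$, and there $p\neq0$. So the constant $\Phi^2L^k$ is zero, a contradiction.
\end{proof}

\begin{prop}\label{nonscalar}
Let $I$ be triaxial and $J$ nonscalar, and suppose that neither {\rm(i)} nor {\rm(iii)} holds. Then every polynomial integral is a polynomial in $F_1,F_2$.
\end{prop}

\begin{proof}
First let $F\not\equiv0$ be a single-valued homogeneous holomorphic integral on $Z$. By Lemma \ref{Y}(a), $F=H^jG$ with $G$ holomorphic and $G|_Y\not\equiv0$. By Proposition \ref{key}, $G$ has degree zero, so it depends only on $h$. Its derivative vanishes along all $\Omega\in\bI^{-1}\mathcal C$, and these vectors span $\C^3$. Hence $F$ is a constant multiple of $H^j$.

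Now let $F$ be a polynomial integral of degree $k$. By Proposition \ref{finite}, we can apply the preceding paragraph to the elementary symmetric functions of the branches of $F^2$. Thus, on $Z$, the function $F^2/H^k$ is a root of a monic polynomial with constant coefficients, and so is constant. For odd $k$ the constant is zero, because $H$ has a simple zero along $Y$, and $Y$ has points over every $h\in X^\circ$. So $F-c_0H^{k/2}$ vanishes for $M\in\mathcal C$, where $c_0$ is a constant and $c_0=0$ for odd $k$. This difference is therefore divisible by $F_2=\langle M,M\rangle$. The quotient is a polynomial integral of degree $k-2$, and we conclude by induction.
\end{proof}

\section{The case of a scalar operator $J$}\label{s6}

\begin{prop}\label{scalar}
Let $I$ be triaxial, let $J$ be scalar, and suppose that $\eps$ is not an odd integer. Then every polynomial integral is a polynomial in $F_1,F_2$.
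\end{prop}

\begin{proof}
Absorb $J$ into $I$, and let $A_1<A_2<A_3$. By Lemma \ref{cont}, an integral $F$ of degree $k$ extends to a single-valued function on $SU(2)\times\R^3$. So we let $h\in SU(2)$.

The set $F_2=2A_2F_1$ consists of two planes through the middle axis $\mathbf e_2$. Up to scaling and a shift of time, the nonconstant solutions of \eqref{euler} in these planes are
\[
\Omega(t)=\mathsf a\sech t\;\mathbf u+\mathsf b\tanh t\;\mathbf e_2,\qquad \mathsf b^2=\frac1{C_1C_3},\qquad \mathsf a^2=-\frac1{C_2C_3}-\frac1{C_1C_2},
\]
with a unit vector $\mathbf u\perp\mathbf e_2$. By \eqref{euler}, $\mathsf a^2-\mathsf b^2=1$.

We solve $\dot\gamma=\eps\gamma\times\Omega(t)$ in the basis $\mathbf u,\mathbf e_2,\mathbf u\times\mathbf e_2$. (In the theory of two-level atoms this is the Allen--Eberly model \cite{AE}.) Put $x=\sech t$, $l_j=2j+1$, and
\[
\Pi_j=\prod_{s=0}^{j-1}\frac{l_s^2-\eps^2}{l_s^2+\eps^2\mathsf b^2},\qquad \Pi_\infty=\lim_{j\to\infty}\Pi_j=\frac{\cos(\pi\eps/2)}{\cosh(\pi\eps\mathsf b/2)} .
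\]
Termwise substitution shows that, for $t>0$, the series
\[
\gamma_+(t)=\sum_{j\ge0}\frac{1}{4^j}\binom{2j}{j}\Pi_j\,x^{2j}\Big(\frac{\eps^2\mathsf a\mathsf b\,x}{l_j^2+\eps^2\mathsf b^2},\ \tanh t,\ \frac{\eps\mathsf a\,l_j\,x}{l_j^2+\eps^2\mathsf b^2}\Big)
\]
is a solution. It tends to $\mathbf e_2$ as $t\to+\infty$, and we extend it to all real $t$. Since $\sum4^{-j}\binom{2j}{j}x^{2j}=1/\tanh t$, its second component is a weighted mean of the $\Pi_j$, and equals $\Pi_\infty$ at $t=0$. The solution $\gamma_-(t)=\diag(-1,1,-1)\gamma_+(-t)$ tends to $\mathbf e_2$ as $t\to-\infty$, and
\[
\langle\gamma_+(0),\gamma_-(0)\rangle=2\Pi_\infty^2-1 .
\]
By assumption $0<|\Pi_\infty|<1$. So the unit vectors $\gamma_\pm(0)$ are not parallel.

At the equilibria $\Omega=\pm\mathsf b\mathbf e_2$, the element $h$ rotates uniformly about $\mathbf e_2$. Hence $F(h,\pm\mathsf b\mathbf e_2)=\varphi_\pm(h\mathbf e_2)$ for some continuous functions $\varphi_\pm$ on $S^2$. Along $\Omega(t)$ the vectors $h(t)\gamma_\pm(t)$ are constant. Letting $t\to\pm\infty$, we get
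\[
F(h,\Omega(0))=\varphi_+(h\gamma_+(0))=\varphi_-(h\gamma_-(0)).
\]
This function of $h$ is right-invariant under two different circle subgroups, which generate $SU(2)$. So it is constant.

It follows that $F$ is constant on each set $F_2=2A_2F_1$, $F_1=\mathrm{const}$. These sets are symmetric under $\Omega\mapsto-\Omega$. Thus $F=c_0F_1^{k/2}$ on the two planes, with $c_0=0$ for odd $k$. The difference is divisible by $F_2-2A_2F_1$, and we conclude by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was shown in Section \ref{s3}. If none of the listed conditions holds, then $\eps\ne1$ and one of $I$, $J$ is triaxial. The list is invariant under \eqref{dual}, so we may assume that $I$ is triaxial. Then Proposition \ref{nonscalar} or Proposition \ref{scalar} applies.
\end{proof}

\section{The system with one ball -- a Poisson structure}\label{s7}

Let $n=1$, $\Gamma=\Gamma_1$, $D=D_1>0$ and $N=d\,\Gamma$, with $d$ regarded as a phase variable. Put
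\[
a=I+D\bE,\qquad \ell=D\langle\Omega,\Gamma\rangle-d,\qquad u=\sqrt{1-D\langle a^{-1}\Gamma,\Gamma\rangle}>0 .
\]
Then $K=M+N=a\Omega-\ell\Gamma$ and $\det\bI=u^2\det a$. Let $\mathbf a=\diag(a,0)$ act on $\R^4$, and define
\[
x=(\bar x,x_4)=\Big(a^{-1/2}K,\ \frac{u\ell}{\sqrt D}\Big),\qquad y=(\bar y,y_4)=\big(\sqrt D\,a^{-1/2}\Gamma,\ -u\big).
\]
Direct substitution gives
\[
|x|^2=2F_1+\frac{d^2}{D},\quad \langle\mathbf ax,x\rangle=F_2,\quad |y|^2=1,\quad \langle\mathbf ay,y\rangle=D,\quad \langle x,y\rangle=\frac{d}{\sqrt D}.
\]
The map $(\Omega,d,\Gamma)\mapsto(x,y)$ identifies $\mathcal M$ with $\R^4\times\Sigma$, where $\Sigma$ is the surface $|y|^2=1$, $\langle\mathbf ay,y\rangle=D$, $y_4<0$.

\begin{thm}\label{ham}
For every $\eps$, in the time $d\tau=dt/\sqrt{\det\bI}$, the system \eqref{orig} with $n=1$ is Hamiltonian on $\mathcal M$. The Hamiltonian is $\langle x,y\rangle$, and the Poisson bracket is
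\[
\{F,G\}=\det(\nabla_xF,\nabla_xG,x,\mathbf ax)-\eps\det(\nabla_yF,\nabla_yG,y,\mathbf ay).
\]
\end{thm}

\begin{proof}
Each determinant is Sklyanin's quadratic Poisson bracket \cite{Sk}. The Casimirs are $|x|^2$, $\langle\mathbf ax,x\rangle$ for the first, and $|y|^2$, $\langle\mathbf ay,y\rangle$ for the second. So the combination is a Poisson bracket, and it restricts to $\R^4\times\Sigma$. Expanding along the last row, we obtain Hamilton's equations
\[
\frac{d\bar x}{d\tau}=v\times a\bar x,\qquad \frac{d\bar y}{d\tau}=\eps\,v\times a\bar y,\qquad v=y_4\bar x-x_4\bar y=-u\,a^{1/2}\Omega .
\]
Since $a^{1/2}v_1\times a^{1/2}v_2=\sqrt{\det a}\;a^{-1/2}(v_1\times v_2)$, they read
\[
\frac{dK}{d\tau}=\sqrt{\det\bI}\;K\times\Omega,\qquad \frac{d\Gamma}{d\tau}=\eps\sqrt{\det\bI}\;\Gamma\times\Omega .
\]
The equations for $x_4$ and $y_4$ also agree, because both flows preserve $|x|^2$ and $|y|^2$.
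\end{proof}

\begin{remark}
The Hamiltonian flow preserves the product of the Lebesgue measure in $x$ and the area form of the bracket on $\Sigma$. This product is a constant multiple of the standard measure in $(\Omega,d,\Gamma)$. Returning to the time $t$, we recover the density $\sqrt{\det\bI}$ of \cite{DGJ1}. Unlike the Hamiltonization of Chaplygin's ball on a plane \cite{BM1}, this one has the spin as the Hamiltonian. The bracket therefore does not restrict to a level of $d$.
\end{remark}

\end{document}
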